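\documentclass[12pt]{iopart}
\begin{document}
\title{Josephson frequency and damping of coupled atomic and molecular
condensates beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Prompted by experiments on molecular condensates near narrow Feshbach
resonances, we calculate the complete first quantum correction to the
Josephson frequency of a stable atom-molecule superfluid. The expansion
parameter is the background gas parameter, so the result also holds on
resonance. It expresses the complex frequency in terms of two derivatives of
the Lee-Huang-Yang energy and a single dispersion integral. The damping rate
follows in closed form. For a sufficiently narrow resonance and weak enough
atom-molecule repulsion it vanishes to this order at two magnetic fields, one
of which tends to the resonance position. For weak Feshbach coupling we also
treat background interactions of arbitrary strength. We find a logarithmic
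shift of the frequency and a width proportional to its fifth power, to which
two-phonon and three-phonon decay both contribute.
\end{abstract}
\maketitle

\def\bx{{\bf x}}
\def\bk{{\bf k}}
\def\na{n_{\rm a}}
\def\nm{n_{\rm m}}
\def\Ua{U_{\rm a}}
\def\Um{U_{\rm m}}
\def\Uam{U_{\rm am}}
\def\wJ{\omega_{\rm J}}
\def\sD{{\sf D}}
\def\sP{{\sf P}}
\def\dc{\partial_{\rm c}}
\def\dm{\partial_{\rm m}}
\def\crel{c_{\rm r}}
\def\cs{c_{\rm s}}
\def\ct{c_{\rm t}}
\def\cg{c_{\rm g}}
\def\lav{\langle\!\langle}
\def\rav{\rangle\!\rangle}
\def\half{{\textstyle\frac{1}{2}}}

\section{Introduction}
\label{sec:introduction}
A Feshbach resonance converts pairs of atoms into molecules whose energy can
be tuned with a magnetic field. If both species are Bose-Einstein condensed,
the conversion acts as a Josephson junction between the two condensates
\cite{timmermans}. The resulting oscillations were seen near a broad resonance
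of $^{85}$Rb \cite{donley}, where their frequency was measured at the percent
level \cite{claussen}. More recently, a narrow resonance of $^{133}$Cs has been
used to make a molecular condensate \cite{zhang2021} and to observe coherent
conversion \cite{zhang2023}.

Duine and Stoof \cite{ds} calculated the Josephson frequency by combining
two-body ladder sums with a Hartree-Fock shift of the noncondensed atoms. They
omitted atom-molecule and molecule-molecule scattering, and their
approximation has no small parameter close to resonance. Later work showed that
these background interactions can stabilize a ground state with both
condensates \cite{rpw,romans}. Its Bogoliubov spectrum \cite{rwp} and
zero-point energy \cite{chen} are known. Large oscillations have been studied
in few-mode models \cite{vardi} and with variational pair wave functions
\cite{wang}. The work closest to ours is that of Bellitti {\it et al.}
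\cite{bellitti}, who pointed out that the gapped mode decays into two phonons
and found the parametric dependence of the rate in a low-energy field theory.
To our knowledge, the Josephson frequency of this state has not been calculated
systematically beyond Bogoliubov theory, and its damping has not been obtained
from the microscopic hamiltonian across the resonance.

Here we calculate both. Our main result is \eref{eq:main}, which contains all
corrections of first order in $\sqrt{na_{\rm bg}^3}$, with $n$ the density and
$a_{\rm bg}$ the background scattering length. It holds at every field at which
the two condensates coexist stably, except very close to the transition at
which the atomic condensate disappears. For weak coupling we then remove the
restriction to a dilute gas. We work with a homogeneous gas at zero temperature
and without inelastic loss. The state probed in $^{85}$Rb is a metastable state
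near a broad resonance. It lies outside our expansion, and we make no
comparison with those data.

In \sref{sec:superfluid} we set up the theory. The frequency is derived in
\sref{sec:frequency} and the damping rate in \sref{sec:damping}.
\Sref{sec:weak} treats weak Feshbach coupling and locates the fields at which
the damping vanishes. \Sref{sec:conclusions} contains our conclusions.

\section{Atom-molecule superfluid}
\label{sec:superfluid}
We first separate the homogeneous Josephson variables from the fluctuations at
nonzero momentum. We set $\hbar$ and the atomic mass equal to one, and write
$\epsilon_k=k^2/2$ and $\int_\bk=\int d\bk/(2\pi)^3$.

\subsection{Hamiltonian and ladder sums}
The hamiltonian in a volume $V$ is that of \cite{ds}, completed with the two
other background interactions,
\begin{eqnarray}
\label{eq:ham}
\fl H=\int d\bx\,\Big[
 -\psi_{\rm a}^\dagger\frac{\nabla^2}{2}\psi_{\rm a}
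 +\psi_{\rm m}^\dagger\Big(\delta_{\rm B}-\frac{\nabla^2}{4}\Big)\psi_{\rm m}
 -g_{\rm B}\big(\psi_{\rm m}^\dagger\psi_{\rm a}^2+{\rm h.c.}\big)\nonumber\\
 +\frac{U_{\rm a,B}}{2}\psi_{\rm a}^{\dagger2}\psi_{\rm a}^2
 +U_{\rm am,B}\,\psi_{\rm a}^\dagger\psi_{\rm m}^\dagger\psi_{\rm m}\psi_{\rm a}
 +\frac{U_{\rm m,B}}{2}\psi_{\rm m}^{\dagger2}\psi_{\rm m}^2\Big]~.
\end{eqnarray}
The physical couplings are $\Ua=4\pi a_{\rm bg}$, $\Uam=3\pi a_{\rm am}$ and
$\Um=2\pi a_{\rm mm}$, where the scattering lengths refer to $g=0$. For a
resonance at $B_0$ with width $\Delta B$ and magnetic-moment difference
$\Delta\mu$, the detuning is $\delta=\Delta\mu(B-B_0)$ and
$g^2=2\pi a_{\rm bg}\Delta\mu\Delta B$. We take $g>0$. With a momentum cutoff
and $\Lambda=\int_\bk(2\epsilon_k)^{-1}$, the two-body ladder sums give
\begin{eqnarray}
\label{eq:bare}
 \frac{U_{\rm a,B}}{\Ua}=\frac{g_{\rm B}}{g}=\frac{1}{1-\Ua\Lambda}~,\qquad
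 \delta_{\rm B}=\delta+\frac{2g^2\Lambda}{1-\Ua\Lambda}~,\nonumber\\
 \frac{U_{\rm am,B}}{\Uam}=\frac{1}{1-4\Uam\Lambda/3}~,\qquad
 \frac{U_{\rm m,B}}{\Um}=\frac{1}{1-2\Um\Lambda}~.
\end{eqnarray}

The total density $n=\na+2\nm$ is conserved. Let us measure lengths in units of
$\xi=(\Ua n)^{-1/2}$, energies in units of $\xi^{-2}$ and the fields in units
of $\sqrt n$. The action then equals $n\xi^3$ times a functional that depends
only on $\Uam/\Ua$, $\Um/\Ua$, $g\sqrt n\,\xi^2$ and $\delta\xi^2$. At fixed
values of these ratios, each loop adds a factor
\begin{equation}
 \gamma=\sqrt{na_{\rm bg}^3}\propto(n\xi^3)^{-1}~.
\end{equation}
The resonant scattering length does not appear, so nothing singular happens at
$\delta=0$. We keep all terms of first order in $\gamma$. Effective ranges and
three-body forces on the scale of $a_{\rm bg}$ enter at order $\gamma^2$.

\subsection{Condensates and fluctuations}
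Following the number-conserving method \cite{castin}, we write
$\psi_i=e^{i\theta_i}(\sqrt{n_{i0}}+\chi_i)$ for $i={\rm a},{\rm m}$. Here
$\theta_i$ is the phase of the zero-momentum mode, $\chi_i$ contains the
nonzero momenta, and $n_{i0}=n_i-V^{-1}\int d\bx\,\chi_i^\dagger\chi_i$. The
phases are conjugate to the total numbers $Vn_i$, and the $\chi_i$ commute with
both. At fixed $n$ one homogeneous canonical pair remains, namely $V\nm$ and
$\theta=\theta_{\rm m}-2\theta_{\rm a}$. A prime will always denote
$\partial/\partial\nm$ at fixed $n$. This is the derivative along $w=(-2,1)$ in
the $(\na,\nm)$ plane.

Expanding \eref{eq:ham} in $\chi=(\chi_{\rm a},\chi_{\rm m})$ and
\eref{eq:bare} in $\Lambda$, we obtain $H=V(h+\Lambda F)+H_2+\dots$, with
\begin{eqnarray}
\label{eq:h}
\fl h=\delta\,\nm+\half\Ua\na^2+\Uam\na\nm+\half\Um\nm^2-J\cos\theta~,
 \qquad J=2g\na\sqrt{\nm}~,\\
\fl H_2=\sum_{\bk\neq{\bf 0}}\left[\chi_\bk^\dagger{\cal A}\chi_\bk
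 +\half\big(\chi_\bk^\dagger{\cal B}\chi_{-\bk}^\dagger+{\rm h.c.}\big)\right]~,
 \qquad
 F=\half|{\cal B}_{11}|^2+{\textstyle\frac43}{\cal B}_{12}^2+{\cal B}_{22}^2~.
\end{eqnarray}
The matrix ${\cal A}$ is hermitian and ${\cal B}$ is symmetric. Their elements
are
\begin{eqnarray}
\label{eq:AB}
\fl {\cal A}_{11}=\epsilon_k+\Ua\na+\frac{J\cos\theta}{\na}~,\qquad
 {\cal A}_{22}=\frac{\epsilon_k}{2}+\Um\nm+\frac{J\cos\theta}{2\nm}~,\nonumber\\
\fl {\cal A}_{12}=\Uam\sqrt{\na\nm}-\frac{Je^{i\theta}}{\sqrt{\na\nm}}~,\nonumber\\
\fl {\cal B}_{11}=\Ua\na-\frac{Je^{i\theta}}{\na}~,\qquad
 {\cal B}_{12}=\Uam\sqrt{\na\nm}~,\qquad {\cal B}_{22}=\Um\nm~.
\end{eqnarray}
The terms in $\cos\theta$ come from the depletion contained in $n_{i0}$. Terms
linear in $\chi$ vanish by momentum conservation, whatever the values of $\nm$
and $\theta$. Cubic and quartic terms affect the homogeneous motion only at
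order $\gamma^2$.

At lowest order $\dot n_{\rm m}=\partial_\theta h$ and $\dot\theta=-h'$. Small
oscillations around $\theta=0$ then have the mean-field frequency
$\omega_0$, with
\begin{equation}
\label{eq:w0}
\fl \omega_0^2=\kappa J~,\qquad
 \kappa=h''=4\Ua-4\Uam+\Um+\frac{4g}{\sqrt{\nm}}+\frac{g\na}{2\nm^{3/2}}~.
\end{equation}

\subsection{Bogoliubov modes}
We put $\chi=(X+iY)/\sqrt2$ with hermitian fields $X$ and $Y$. Apart from a
constant, the density of $H_2$ is $\half XK_+X+\half YK_-Y+XCY$, where
$K_\pm={\rm Re}({\cal A}\pm{\cal B})$ and $C={\rm Im}({\cal B}-{\cal A})$. At
$\theta=0$ we have $C=0$, $K_+=S\sD S$ and $K_-=S^{-1}\sP S^{-1}$. Here
$S={\rm diag}(\sqrt{2\na},\sqrt{2\nm})$, and
\begin{eqnarray}
\label{eq:DP}
 \sD=\left(\begin{array}{cc}
 \displaystyle \Ua+\frac{k^2}{4\na} &
 \displaystyle \Uam-\frac{g}{\sqrt{\nm}}\\[4mm]
 \displaystyle \Uam-\frac{g}{\sqrt{\nm}} &
 \displaystyle \Um+\frac{g\na}{2\nm^{3/2}}+\frac{k^2}{8\nm}
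 \end{array}\right)~,\nonumber\\[1mm]
 \sP=k^2\,{\rm diag}(\na,\nm/2)+Jww^{\rm T}
\end{eqnarray}
are the stiffness matrices for density and phase fluctuations.

We assume that the gas is stable, i.e., that $\sD$ is positive definite at
$k=0$. For $\Ua>0$ this means
\begin{equation}
\label{eq:stable}
 \Ua\Um-\Uam^2+\frac{g}{2\nm^{3/2}}
 \left(\Ua\na+4\Uam\nm-2g\sqrt{\nm}\right)>0~.
\end{equation}
The condition holds at all compositions if $\Ua\Um>\Uam^2$ and
$\Delta\mu\Delta B$ is sufficiently small compared with $\Ua n$. For wider
resonances it excludes an interval of fields, as happens for $^{133}$Cs
\cite{wang}.

The two branches $\sigma=\pm$ have real density and phase amplitudes $u_\sigma$
and $v_\sigma$, which obey
\begin{equation}
\label{eq:modes}
 \sD u_\sigma=\omega_\sigma v_\sigma~,\qquad
 \sP v_\sigma=\omega_\sigma u_\sigma~,\qquad
 u_\sigma\cdot v_{\sigma'}=\delta_{\sigma\sigma'}~.
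\end{equation}
Thus $\omega_\pm^2$ and $v_\pm$ are the eigenvalues and eigenvectors of the
$2\times2$ matrix $\sD\sP$, with $\omega_-(0)=0$ and $\omega_+(0)=\omega_0$. In
terms of quasiparticle operators $b_{\bk\sigma}$,
\begin{equation}
\label{eq:XY}
\fl X_\bk=S^{-1}\sum_\sigma u_\sigma
 \frac{b_{\bk\sigma}+b^\dagger_{-\bk\sigma}}{\sqrt2}~,\qquad
 Y_\bk=S\sum_\sigma v_\sigma
 \frac{b_{\bk\sigma}-b^\dagger_{-\bk\sigma}}{i\sqrt2}~.
\end{equation}
The ground-state energy density at $\theta=0$ is
\begin{equation}
\label{eq:e}
 e(\nm,g)=h+\frac12\int_\bk\left[\omega_++\omega_--{\rm tr}\,{\cal A}
 +\frac{F}{\epsilon_k}\right]~.
\end{equation}
This convergent integral is the Lee-Huang-Yang energy \cite{lhy} of the
mixture; compare \cite{chen}. The equilibrium condition $e'=0$ is linear in
$\delta$ and gives the magnetic field as an explicit function of $\nm$. We
therefore use the total molecular density $\nm$ to label the state.

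\section{Josephson frequency}
\label{sec:frequency}
An oscillation of $\nm$ and $\theta$ drives the fluctuations, which in turn act
back on the oscillation. We calculate this effect by linear response, as
Giorgini did for a single condensate \cite{giorgini}.

\subsection{Linear response}
To first order in $\gamma$ and for $V\to\infty$, the equations of motion are
\begin{equation}
\label{eq:eom}
\fl \dot n_{\rm m}=\partial_\theta(h+\Lambda F)
 +\frac{\langle\partial_\theta H_2\rangle}{V}~,\qquad
 \dot\theta=-(h+\Lambda F)'-\frac{\langle H_2'\rangle}{V}~.
\end{equation}
The fluctuations evolve with $H_2(\nm(t),\theta(t))$, so small deviations
$\delta\nm,\theta\propto e^{-i\omega t}$ perturb them by
$\delta\nm H_2'+\theta\,\partial_\theta H_2$. Only the pair-creation part of
this operator changes the ground state. By \eref{eq:XY} it equals
\begin{equation}
 \frac12\sum_{\bk,\sigma,\sigma'}
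 \left(\delta\nm M_{\sigma\sigma'}+i\theta\,Q_{\sigma\sigma'}\right)
 b^\dagger_{\bk\sigma}b^\dagger_{-\bk\sigma'}~,
\end{equation}
with the real coefficients
\begin{eqnarray}
\label{eq:MQ}
 M_{\sigma\sigma'}=\half\left(u_\sigma S^{-1}K_+'S^{-1}u_{\sigma'}
 -v_\sigma SK_-'Sv_{\sigma'}\right)~,\nonumber\\
 Q_{\sigma\sigma'}=\half\,u_\sigma S^{-1}(\partial_\theta C)Sv_{\sigma'}
 +(\sigma\leftrightarrow\sigma')~.
\end{eqnarray}

Let $E=\omega_\sigma+\omega_{\sigma'}$ be the energy of the pair, and define
\begin{equation}
 \lav O\rav=\int_\bk\sum_{\sigma,\sigma'}
 \frac{O_{\sigma\sigma'}}{E^2-(\omega+i0)^2}~.
\end{equation}
First-order perturbation theory shows that the change of the state adds
$-\lav EM^2\rav\delta\nm-i\omega\lav MQ\rav\theta$ to $\langle H_2'\rangle/V$.
It also adds $-\lav EQ^2\rav\theta+i\omega\lav MQ\rav\delta\nm$ to
$\langle\partial_\theta H_2\rangle/V$. Hence \eref{eq:eom} becomes
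\begin{eqnarray}
\label{eq:lin}
 -i\omega\left(1+\lav MQ\rav\right)\delta\nm
 =\left(\tilde J-\lav EQ^2\rav\right)\theta~,\nonumber\\
 \phantom{-}i\omega\left(1+\lav MQ\rav\right)\theta
 =\left(\tilde\kappa-\lav EM^2\rav\right)\delta\nm~.
\end{eqnarray}
Here $\tilde J$ and $\tilde\kappa$ are the ground-state expectation values of
the second derivatives of $h+\Lambda F+H_2/V$ with respect to $\theta$ and
$\nm$. The mixed derivative vanishes by time-reversal symmetry.

Both quantities can be related to the energy \eref{eq:e}. In $h$ and $H_2$, the
terms that contain $g$ are exactly those proportional to $ge^{\pm i\theta}$, so
$\partial_\theta^2=-g\partial_g$ there. For the counterterm we have instead
$\partial_\theta^2F=-g\partial_gF+J^2/\na^2$. The Hellmann-Feynman theorem and
static second-order perturbation theory therefore give
\begin{equation}
\label{eq:static}
 \tilde J=-g\frac{\partial e}{\partial g}+\frac{\Lambda J^2}{\na^2}~,\qquad
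 \tilde\kappa=e''+\int_\bk\sum_{\sigma,\sigma'}\frac{M^2}{E}~.
\end{equation}
We multiply the two equations \eref{eq:lin} and put $\omega^2=\kappa J$ in the
terms that are already of first order in $\gamma$. These terms then form a
perfect square,
\begin{eqnarray}
\label{eq:square}
 \omega^2&=&\tilde Je''-J\omega_0^2\lav M^2/E\rav-\kappa\lav EQ^2\rav
 -2\omega_0^2\lav MQ\rav\nonumber\\
 &=&\tilde Je''-\kappa\lav(JM+EQ)^2/E\rav~.
\end{eqnarray}

It remains to simplify the amplitude $\tau=M+EQ/J$. Define
$L=S'S^{-1}={\rm diag}(-1/\na,1/2\nm)$. Then
\begin{equation}
\fl K_+'=S\sD'S+LK_++K_+L~,\qquad K_-'=S^{-1}\sP'S^{-1}-LK_--K_-L~.
\end{equation}
By \eref{eq:modes}, the terms with $L$ contribute
$\half E(u_\sigma Lv_{\sigma'}+u_{\sigma'}Lv_\sigma)$ to $M$. Furthermore,
\eref{eq:AB} gives
\begin{equation}
 L+\frac{S^{-1}(\partial_\theta C)S}{J}
 =L+\left(\begin{array}{cc}-1/\na&1/\na\\-1/\nm&0\end{array}\right)
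 =jw^{\rm T}~,
\end{equation}
where $j=(1/\na,1/2\nm)$ is the gradient of $\ln J$ in the $(\na,\nm)$ plane.
It follows that
\begin{equation}
\label{eq:tau}
\fl \tau_{\sigma\sigma'}=\frac12\left(u_\sigma\sD'u_{\sigma'}
 -v_\sigma\sP'v_{\sigma'}\right)
 +\frac E2\left[(j\cdot u_\sigma)(w\cdot v_{\sigma'})
 +(j\cdot u_{\sigma'})(w\cdot v_\sigma)\right]~.
\end{equation}
Writing $\omega=\wJ-i\Gamma$ and inserting \eref{eq:static} into
\eref{eq:square}, we arrive at our main result,
\begin{equation}
\label{eq:main}
\fl (\wJ-i\Gamma)^2=-g\frac{\partial e}{\partial g}\,e''
 -J\omega_0^2\int_\bk\left[\sum_{\sigma,\sigma'}
 \frac{\tau_{\sigma\sigma'}^2}{E\,(E^2-\omega_0^2-i0)}
 -\frac{1}{2\epsilon_k\na^2}\right]~.
\end{equation}
The first term is the product of the Josephson coupling and the charging
energy, each including zero-point motion. The second describes the retarded
response of the quasiparticle pairs. It is of the same order in $\gamma$, and
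it reduces to a one-dimensional integral of an explicit algebraic function.

The cutoff can now be removed. At large $k$ the two-atom channel has $M=O(1)$
and $Q=-J/\na+O(k^{-2})$, while $\tau=O(1)$ in the other channels. The bracket
therefore falls off as $k^{-4}$. At small $k$ the phonon has $u=O(k^{1/2})$,
$v=O(k^{-1/2})$ and $w\cdot v=O(k^{3/2})$. Hence $\tau_{--}=O(k)$ and
$\tau_{+-}=O(k^{1/2})$, and there is no infrared divergence either.

The omitted terms are of two-loop order. The expansion is made at fixed
composition and is not uniform as $\na\to0$, where the gas undergoes an Ising
transition to a purely molecular superfluid \cite{rpw,romans}. In particular,
it requires $\na/n\gg\gamma$.

\subsection{Two limits}
As a check, let $n\to0$ at fixed $\delta>0$. Then $\sqrt{\nm}=gn/\delta$,
$\omega_0=\delta$ and $J=2g^2n^2/\delta$, and the first term of \eref{eq:main}
tends to $\delta^2$. Only the two-atom channel has $\tau$ of order $1/n$. For
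this channel $M\to{\cal B}_{11}'\to-\delta/n$ and $Q\to-J/n$, so that
$\tau=-(\delta+E)/n$ with $E=k^2$. The integral in \eref{eq:main} becomes
\begin{equation}
 \frac{2}{n^2}\int_\bk\left[\frac{1}{k^2-\delta-i0}-\frac{1}{k^2}\right]
 =\frac{i\sqrt\delta}{2\pi n^2}~.
\end{equation}
We find $\wJ-i\Gamma=\delta-ig^2\sqrt\delta/2\pi$. This is the molecular pole
obtained from the leading term of the two-body self-energy in \cite{ds}.

The shift is elementary when $g\to0$ at fixed composition and $\Uam=0$. The
second term of \eref{eq:main} is then of order $g^2$, and the first can be
evaluated with two independent Bogoliubov gases. Define
$\gamma_{\rm a}=(\na a_{\rm bg}^3/\pi)^{1/2}$ and
$\gamma_{\rm m}=(\nm a_{\rm mm}^3/\pi)^{1/2}$. The standard results are
$\langle\chi_i^\dagger\chi_i\rangle=8\gamma_in_i/3$,
$\langle\chi_{\rm a}\chi_{\rm a}\rangle+\Lambda\Ua\na=8\gamma_{\rm a}\na$, and
$\partial^2e/\partial n_i^2=U_i(1+16\gamma_i)$. With \eref{eq:AB} they give
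$-g\partial_ge=J(1+16\gamma_{\rm a}/3-4\gamma_{\rm m}/3)$, and thus
\begin{equation}
\label{eq:elementary}
\fl \wJ^2=2g\na\sqrt{\nm}\left[
 4\Ua\left(1+\frac{64}{3}\gamma_{\rm a}-\frac43\gamma_{\rm m}\right)
 +\Um\left(1+\frac{16}{3}\gamma_{\rm a}+\frac{44}{3}\gamma_{\rm m}\right)
 \right]~.
\end{equation}
For $\gamma_{\rm a}=\gamma_{\rm m}=2\times10^{-3}$ the frequency exceeds the
mean-field value at the same composition by two percent.

\section{Damping}
\label{sec:damping}
The matrices $\sD$ and $\sP$ are positive and increase with $k$. By the min-max
principle, both branches therefore increase with $k$. Since
$\omega_+(0)=\omega_0$, the only open channel in \eref{eq:main} is the decay
into two quasiparticles of the lower branch, which is a Beliaev process
\cite{beliaev,bellitti}. Their momentum $k_0$ is the unique positive root of
$\det(\sD\sP-\omega_0^2/4)=0$. The imaginary part of \eref{eq:main} gives the
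damping rate of the oscillation amplitude,
\begin{equation}
\label{eq:gamma}
 \Gamma=\frac{Jk_0^2\,\tau_{--}^2(k_0)}{16\pi\omega_0\cg}~,\qquad
 \cg=\left.\frac{d\omega_-}{dk}\right|_{k_0}~.
\end{equation}
The ratio $\Gamma/\wJ$ is of order $\gamma$, so the mode is sharp in a dilute
gas. There is no threshold for the decay. This differs from the treatment in
\cite{ds}, where the Hartree-Fock shift opens a gap in the pair continuum.

We now evaluate \eref{eq:gamma} for a very narrow resonance. For $g\to0$, both
species have a finite density in the window
\begin{equation}
\label{eq:window}
 (\Uam-\Um/2)\,n<\delta<(2\Ua-\Uam)\,n~,
\end{equation}
which is the subject of \sref{sec:weak}. Above the window we have
$\omega_0=\delta+(\Uam-2\Ua)n$, $\nm=(gn/\omega_0)^2$ and $J=2\omega_0\nm$. The
emitted quasiparticles are then those of the atomic condensate. We introduce
$z=2\epsilon_{k_0}/\omega_0$ and $Z$ through
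\begin{equation}
 \omega_0=\frac{4\Ua nz}{1-z^2}~,\qquad Z=\frac{\Uam}{\Ua}(1-z)~,\qquad 0<z<1~.
\end{equation}
The atomic amplitudes are $v_{\rm a}^2=1/(2nz)$ and $u_{\rm a}=2nzv_{\rm a}$.
For $\alpha=u_{\rm m}/(2\nm v_{\rm a})$ and $\beta=v_{\rm m}/v_{\rm a}$, the
molecular rows of \eref{eq:modes} read
\begin{equation}
\label{eq:rows}
\fl (2+z/2)\,\alpha-\beta=4z-Z(1+z)~,\qquad (2+z/2)\,\beta-\alpha=4~.
\end{equation}
Substituting into \eref{eq:tau} and using \eref{eq:rows}, we obtain
\begin{eqnarray}
\label{eq:tauabove}
\fl \frac{4\tau_{--}}{\omega_0v_{\rm a}^2}
 =4z^3+4z+8z\alpha-(z+6)\alpha^2-z\beta^2-2(\beta-2)^2
 +4(2z+\alpha)(\beta-2)\nonumber\\
 =4z^3-12z-8+2Z(1+z)(\alpha+\beta)\nonumber\\
 =-\frac{4(1+z)^2}{2+z}\left[(2-Z)^2-z^2\right]~.
\end{eqnarray}
With $k_0^2=z\omega_0$ and $\cg=k_0(1+z^2)/2z$, the rate is
\begin{equation}
\label{eq:gammaabove}
 \Gamma=\frac{g^2\sqrt{\omega_0}}{2\pi}\,
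 \frac{(1+z)^4\left[(2-Z)^2-z^2\right]^2}{8\sqrt z\,(1+z^2)(2+z)^2}~.
\end{equation}
The second factor is the many-body correction to the Wigner law. It tends to
one far from resonance, where $z\to1$.

\section{Weak Feshbach coupling}
\label{sec:weak}
Inside the coexistence window, $\omega_0\propto\sqrt g$ vanishes as $g\to0$.
The Josephson mode is then a Leggett mode \cite{leggett} far below all
microscopic energies, and we can treat it without expanding in $\gamma$. We
assume only that at $g=0$ the system is a stable mixture of two superfluids,
with a smooth equation of state and no other gapless modes.

\subsection{Hydrodynamic theory}
The densities and phases are now slowly varying conjugate fields; see
\cite{son} for the analogous theory of a Rabi-coupled gas. Galilean invariance
fixes the mass current to be $n\nabla\theta_{\rm a}+\nm\nabla\theta$. The
hamiltonian density is therefore
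\begin{equation}
\label{eq:hydro}
\fl {\cal H}=e_0(n,\nm)
 +\frac n2\left(\nabla\theta_{\rm a}+\frac{\nm}{n}\nabla\theta\right)^2
 +\frac{\rho(n,\nm)}{2}(\nabla\theta)^2-J(n,\nm)\cos\theta~.
\end{equation}
Here $e_0$ is the exact energy density at $g=0$, including $\delta\,\nm$. The
stiffness $\rho$ of the relative phase includes the superfluid drag
\cite{andreev}, and
$J=2g_{\rm B}|\langle\psi_{\rm m}^\dagger\psi_{\rm a}^2\rangle_{g=0}|$. In the
dilute limit $\rho=\na\nm/2n$, and $J$ is given by \eref{eq:h}.

We count orders as in chiral perturbation theory \cite{gasser}. Each gradient
and each density fluctuation counts as $\omega_0$, and $J$ counts as
$\omega_0^2$. The quadratic terms of \eref{eq:hydro}, as well as all powers of
$\theta$ in $J\cos\theta$, are of order $\omega_0^2$. The cubic vertices are of
order $\omega_0^3$. Terms omitted from \eref{eq:hydro} start at $\omega_0^4$,
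and each loop adds a factor $\omega_0^2$ up to a logarithm.

Let $f$ be the equilibrium value of $\nm/n$. We write
$\dm=\partial/\partial\nm$, and $\dc=\partial/\partial n+f\dm$ for the
derivative along a compression at fixed composition. We define
\begin{eqnarray}
\label{eq:defs}
 \kappa=e_0''~,\qquad \lambda=\dc e_0'~,\qquad c^2=n\,\dc^2e_0~,\nonumber\\
 \crel^2=\kappa\rho~,\qquad d^2=n\lambda^2/\kappa~,\qquad \cs^2=c^2-d^2~.
\end{eqnarray}
The quantity $n\lambda$ is the derivative of the pressure with respect to $\nm$
at fixed $n$.

The modes again obey \eref{eq:modes}, where $\sD$ is now the hessian of $e_0$
and $\sP$ is read off from \eref{eq:hydro}. In the variables
$\nu=u_{\rm a}+2u_{\rm m}$, $\eta=u_{\rm m}-f\nu$, $\vartheta=w\cdot v$ and
$\Theta=v_{\rm a}+f\vartheta$, these equations become
\begin{eqnarray}
\label{eq:hydromodes}
 \omega\nu=nk^2\Theta~,\qquad
 \omega\Theta=c^2\nu/n+\lambda\eta~,\nonumber\\
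 \omega\eta=(\rho k^2+J)\vartheta~,\qquad
 \omega\vartheta=\lambda\nu+\kappa\eta~,
\end{eqnarray}
with $\nu\Theta+\eta\vartheta=1$. The gap is $\omega_0^2=\kappa J$, which is
the analogue of the Gell-Mann--Oakes--Renner relation \cite{gmor}. Inverting
the quadratic action gives the propagator of $\theta$ at imaginary frequency
$i\Omega$,
\begin{equation}
\label{eq:G}
 G=\sum_\sigma\frac{\vartheta_\sigma^2\,\omega_\sigma}{\Omega^2+\omega_\sigma^2}
 =\frac{\kappa\,(\Omega^2+\cs^2k^2)}
 {(\Omega^2+\omega_+^2)(\Omega^2+\omega_-^2)}~,
\end{equation}
where
\begin{equation}
\label{eq:disp}
\fl \omega_+^2+\omega_-^2=\omega_0^2+(c^2+\crel^2)k^2~,\qquad
 \omega_+^2\omega_-^2=\cs^2k^2(\omega_0^2+\crel^2k^2)~.
\end{equation}

\subsection{Decay into phonons}
One Josephson quantum has the amplitudes $\delta\nm=(J/2\omega_0V)^{1/2}$ and
$\theta=-i(\omega_0/2JV)^{1/2}$. Inserting them into the cubic terms of
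\eref{eq:hydro} gives the matrix element $(J/2\omega_0V)^{1/2}\tau_{--}$, with
$\tau$ of the form \eref{eq:tau}. The golden rule then reproduces
\eref{eq:gamma}.

Each phonon has frequency $\omega=\omega_0/2$. By \eref{eq:disp}, its phase
velocity $s=\omega/k_0$ is the positive root of
\begin{equation}
 (c^2-s^2)(3s^2+\crel^2)=d^2(4s^2+\crel^2)~.
\end{equation}
We abbreviate
\begin{equation}
\fl R=\frac{s^2}{3s^2+\crel^2}~,\qquad
 W_1=s^2+d^2R(1+R)~,\qquad W_2=s^2+d^2R(1-3R)~.
\end{equation}
The solution of \eref{eq:hydromodes} is
\begin{equation}
\fl \Theta=\frac{s^2\nu}{n\omega}~,\qquad
 \vartheta=-\frac{\lambda R\,\nu}{\omega}~,\qquad
 \eta=-\frac{\lambda(1+R)\,\nu}{\kappa}~,\qquad
 \nu^2=\frac{n\omega}{W_1}~,
\end{equation}
and the group velocity is $\cg=k_0(n\Theta^2+\rho\vartheta^2)=sW_2/W_1$. In
these variables \eref{eq:tau} reads
\begin{equation}
\fl \tau_{--}=\half(\nu\dc+\eta\dm)^2e_0'-k_0^2\Theta\vartheta
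 -\half(\rho'k_0^2+J')\vartheta^2
 +2\omega\vartheta\,(\nu\dc+\eta\dm)\ln J~.
\end{equation}
Substitution gives $\tau_{--}=\nu^2T$, with
\begin{eqnarray}
\label{eq:T}
 T&=&\frac12\left[\dc-\frac{\lambda(1+R)}{\kappa}\dm\right]^2e_0'
 +\lambda R\left[\frac1n-2\dc\ln J\right]\nonumber\\
 &&+\frac{\lambda^2R}{\kappa}
 \left[2\frac{J'}{J}-\frac{1-3R}{2}\,\frac{\rho'}{\rho}\right]~.
\end{eqnarray}
In the first term the derivatives act only on $e_0'$. The two-phonon rate is
\begin{equation}
\label{eq:gamma2}
 \Gamma_2=\frac{n^2T^2}{256\pi\kappa s^3W_1W_2}\,\omega_0^5~.
\end{equation}

This is not the whole leading term. The rate of decay into $l$ phonons scales
as $\omega_0^{2l-5}$ times the square of the vertex. The vertex
$-J\theta^4/24$ is of order $\omega_0^2$, so $l=3$ also contributes at order
$\omega_0^5$. For $l\geq4$ the rate is at most of order $\omega_0^9$. The
three-phonon matrix element has modulus
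$\sqrt{J\omega_0}\,|\vartheta_1\vartheta_2\vartheta_3|/4V$. Including the
factor $1/3!$ for identical phonons, we find
\begin{equation}
\label{eq:gamma3}
 \Gamma_3=\frac{\pi J\omega_0}{96}\int_{\bk_1}\int_{\bk_2}
 \vartheta_1^2\vartheta_2^2\vartheta_3^2\;
 \delta\Big(\omega_0-\sum_{i=1}^3\omega_-(k_i)\Big)~.
\end{equation}
Here $\bk_3=-\bk_1-\bk_2$. The residue of \eref{eq:G} gives
$\vartheta^2=\kappa(\cs^2k^2-\omega_-^2)/[\omega_-(\omega_+^2-\omega_-^2)]$,
evaluated at $k_i$. Rescaling the momenta by $\omega_0$ shows that
$\Gamma_3\propto\omega_0^5$.

The total rate is therefore $\Gamma=\Gamma_2+\Gamma_3$, with relative
corrections of order $g\ln g$, for any strength of the background
interactions. The fifth power refers to $g\to0$ at fixed composition. In a
dilute gas $\Gamma_3$ is of second order in $\gamma$, which is why it does not
appear in \eref{eq:main}.

\subsection{Zeros of the damping}
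In the dilute limit $e_0-\delta\,\nm$ is a quadratic form in the densities, so
the first term of \eref{eq:T} vanishes. Moreover, the equilibrium condition
$e_0'=0$ gives $\lambda=-\delta/n$, and $\dc\ln J=3/2n$. Hence
\begin{equation}
\label{eq:Tdilute}
 T=\frac{R\,\delta}{n^2}\left\{2+\frac{\delta}{\kappa}
 \left[\frac{1+3R}{2\nm}-\frac{3(1+R)}{\na}\right]\right\}~.
\end{equation}
Suppose that $\Uam<2\Ua$ and $\Uam<\Um/2$, so that the resonance lies inside
the window \eref{eq:window}. Then $T$ changes sign at $\delta=0$, and close to
that point
\begin{equation}
\label{eq:zero}
 \Gamma\simeq\frac{\delta^2\,\omega_0^5}
 {64\pi\kappa n^2c^3(3c^2+\crel^2)^2}~.
\end{equation}
The damping thus vanishes on resonance. At this field the pressure and the
sound velocity are both stationary under the conversion of atoms into
molecules, so the oscillation neither mixes with sound nor pumps it. The
three-phonon rate is proportional to $\lambda^6$ and is suppressed as well.

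The amplitude $\tau_{--}(k_0)$ is a real and continuous function of the field.
A small nonzero $g$ therefore displaces the zero of \eref{eq:gamma} but cannot
remove it. The same argument yields a second zero. The amplitude is positive
for small $\delta>0$ by \eref{eq:Tdilute}. For $\Uam<2\Ua$ it is negative above
the window by \eref{eq:tauabove}, so it must change sign again.

A zero indeed occurs at the upper edge of the window, where
$\nm\propto g^{2/3}$. There the term $-J$ has to be kept in $\sD$. It adds
$\kappa_g=gn/2\nm^{3/2}$ to $\kappa$ and $-3\kappa_g/2\nm$ to $\kappa'$. The
terms in $k^2$ in \eref{eq:DP} for $\sD$ remain negligible, because
$\omega_0\ll c^2$. Since $\crel\to0$ we have $R\to1/3$, and \eref{eq:T} becomes
$T=\lambda^2(1-4\kappa_g/\kappa)/(3\kappa\nm)$. It vanishes at
\begin{equation}
 \nm^{3/2}=\frac{3gn}{2\,(4\Ua-4\Uam+\Um)}~.
\end{equation}
At both zeros, any remaining damping is of higher order in $\gamma$.

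\subsection{Logarithmic shift}
Finally we return to the frequency at arbitrary interaction strength. By the
counting above, the only loop of relative order $\omega_0^2$ is the one formed
from the vertex $-J\theta^4/24$. It replaces $J$ by
$J(1-\langle\theta^2\rangle/2)$. The part of $\langle\theta^2\rangle$ that is
independent of $g$ is already included in the definition of $J$.

The propagator is $G=G_0/(1+JG_0)$, where $G_0$ is \eref{eq:G} at $J=0$. The
logarithm therefore comes from $-J\int_\bk\int(d\Omega/2\pi)\,G_0^2$, with the
momentum integral cut off in the infrared by the gap. At $J=0$ we have
$\omega_\pm=c_\pm k$, and \eref{eq:disp} gives
\begin{equation}
 c_+c_-=\cs\crel~,\qquad
 \ct^2\equiv(c_++c_-)^2=(\cs+\crel)^2+d^2~.
\end{equation}
We need the elementary integrals
\begin{equation}
\fl \int\frac{d\Omega}{2\pi}\,
 \frac{\{\Omega^4,\ \Omega^2,\ 1\}}{(\Omega^2+c_+^2)^2(\Omega^2+c_-^2)^2}
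 =\frac{1}{4\ct^3}\left\{1,\ \frac{1}{c_+c_-},\
 \frac{\ct^2+c_+c_-}{(c_+c_-)^3}\right\}~.
\end{equation}
The remaining integral $\int_\bk k^{-3}$ equals
$\ln(\omega_*/\omega_0)/2\pi^2$, where $\omega_*$ is a microscopic frequency.
Collecting terms, we obtain
\begin{equation}
\label{eq:log}
\fl \wJ^2=\kappa J\left[1+\frac{\kappa^2J}{16\pi^2}\,
 \frac{\crel(\cs+\crel)^2+\cs\ct^2}{\crel^3\,\ct^3}\,
 \ln\frac{\omega_*}{\omega_0}+O(g)\right]~.
\end{equation}
A change of $\omega_*$ affects only the $O(g)$ term. For $\lambda=0$ the
second fraction reduces to $1/\crel^3$, and we recover the known chiral
logarithm of a single pseudo-Goldstone field \cite{gasser}.

\section{Conclusions}
\label{sec:conclusions}
We have obtained the complex Josephson frequency of a stable atom-molecule
superfluid through first order in the background gas parameter. The result,
\eref{eq:main}, includes all three background interactions and remains valid on
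resonance. It replaces the Hartree-Fock treatment of the noncondensed atoms in
\cite{ds} by a systematic expansion, and it determines the rate of the
two-phonon decay identified in \cite{bellitti} in terms of measurable two-body
parameters. For a very narrow resonance with weak enough atom-molecule
repulsion, this rate vanishes on resonance and at a second field.

For weak Feshbach coupling, \eref{eq:gamma2}, \eref{eq:gamma3} and
\eref{eq:log} give the width and the leading nonanalytic shift at arbitrary
interaction strength, in terms of static properties of the uncoupled mixture.
A comparison with experiment will require the inclusion of the trap, thermal
excitations and inelastic collisions. A controlled calculation close to a broad
resonance remains an open problem.

\end{document}
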